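\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Partially isometric Toeplitz operators]{Partially isometric Toeplitz operators on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B35, 32M15, 32A35, 47B20}
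\keywords{Toeplitz operators, partial isometries, bounded symmetric domains, inner functions, Hua equations, power partial isometries}

\begin{abstract}
We determine all partially isometric Toeplitz operators on the Hardy space of an arbitrary bounded symmetric domain. A nonzero symbol is a product, over three disjoint groups of irreducible factors, of an inner function, the conjugate of an inner function, and functions from an explicit list. The third kind occurs exactly on the factors of tube type and rank at least two. For the polydisc this is a theorem of Deepak, Pradhan and Sarkar. On the ball, and on every irreducible domain that is not of tube type, only isometries and co-isometries occur.

As an application, on every bounded symmetric domain a partially isometric Toeplitz operator with nonconstant symbol is a shift, a co-shift, or a direct sum of truncated shifts.
\end{abstract}

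\maketitle

\section{Introduction}

An algebraic condition on a Toeplitz operator often forces its symbol to be analytic. A classical instance is due to Brown and Douglas \cite{BD}: a nonzero Toeplitz operator on the Hardy space of the disc is a partial isometry only if its symbol, or the conjugate of its symbol, is inner. Deepak, Pradhan and Sarkar \cite{DPS} found the corresponding result for the polydisc. There the symbols are the products $\theta_1\bar\theta_2$, with $\theta_1$ and $\theta_2$ inner functions of disjoint sets of variables.

That theorem has been extended to operator-valued symbols by S. Sarkar \cite{SS} (see also \cite{BM}) and carried over to the Hartogs triangle by Jain and Pramanick \cite{JP}. Truncated Toeplitz operators are treated in \cite{BJM}. These results rest on the function theory of the disc and the polydisc, where the coordinate multipliers are isometries. Toeplitz operators also have a well developed theory on the ball and on the other bounded symmetric domains \cite{Up,KMP}, but we know of no classification of the partial isometries there, even for the ball. The purpose of this paper is to give that classification for all bounded symmetric domains. Our symbols are scalar throughout.

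Let $\Omega$ be a bounded symmetric domain in its standard circular realization. Give its Shilov boundary $S$ the probability measure invariant under the linear automorphisms of $\Omega$. The Hardy space $H^2=H^2(\Omega)$ is the closure of the polynomials in $L^2(S)$, and $P$ is the orthogonal projection onto it. The \emph{Toeplitz operator} with symbol $\vp\in L^\infty(S)$ is
\[
T_\vp f=P(\vp f)\qquad(f\in H^2).
\]
A unimodular function in $H^\infty=H^2\cap L^\infty(S)$ is \emph{inner}, and its conjugate is \emph{co-inner}.

The obvious extension of the polydisc theorem is false, and a third class of symbols is needed. Suppose $\Omega$ is irreducible and of \emph{tube type}. This means that a Cayley transform maps it onto $V+iC$, where $V$ is a simple Euclidean Jordan algebra with open positive cone $C$. Up to a null set, $S$ is then identified with $V$. Let $\Delta$ be the determinant and $\la\cdot,\cdot\ra$ the trace form of $V$. The model case is the algebra of Hermitian matrices. For $\xi\in V$ put
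\[
\chi_{k,\xi}(x)=\Big(\frac{\Delta(x-i\xi)}{\Delta(x+i\xi)}\Big)^k\quad(k=1,2,\ldots),
\qquad
\chi_{\infty,\xi}(x)=e^{i\la\xi,x\ra}.
\]
An \emph{indefinite symbol} is a function $\lambda\,\chi_{k,\xi}\circ\gamma$, where $|\lambda|=1$, $1\le k\le\infty$, $\gamma$ is an automorphism of the domain, and $\xi$ has both a positive and a negative eigenvalue. Such $\xi$ exist exactly when the rank is at least two.

\begin{theorem}\label{main}
Let $\Omega=\prod_{j\in J}\Omega_j$ be a bounded symmetric domain with irreducible factors $\Omega_j$, and let $\vp\in L^\infty(S)$ be nonzero. Then $T_\vp$ is a partial isometry if and only if there is a partition $J=J_+\sqcup J_-\sqcup J_0$, with empty parts allowed, such that
\[
\vp(z)=\theta_+\big((z_j)_{j\in J_+}\big)\;\overline{\theta_-\big((z_j)_{j\in J_-}\big)}\;\prod_{j\in J_0}\chi_j(z_j),
\]
where $\theta_+$ and $\theta_-$ are inner and, for each $j\in J_0$, the factor $\Omega_j$ is of tube type and rank at least two and $\chi_j$ is an indefinite symbol.
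\end{theorem}

When all the factors are discs, this is \cite[Theorem 1.1]{DPS}. For an example of the new kind, take the domain of $2\times2$ strict contractions $Z$, so that $S=U(2)$. Under the Cayley transform $Z=(x-i)(x+i)^{-1}$ we have $Z_{11}/Z_{22}=\chi_{1,\xi}(x)$ with $\xi=\operatorname{diag}(1,-1)$. Thus $T_{Z_{11}/Z_{22}}$ is a partial isometry on an irreducible domain which is neither an isometry nor a co-isometry.

Section \ref{prep} shows that the partial isometry property passes to the boundary faces of the domain. Section \ref{ball} settles the ball by means of iterated commutators, and deduces the irreducible non-tube case. Section \ref{lie} treats the Lie ball by solving an overdetermined system of differential equations. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{app} we extend the structure theorems of \cite{DPS} to all bounded symmetric domains.

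\section{Preparatory results}\label{prep}

We use the following standard facts; see \cite{Ko,FK}.
\begin{enumerate}
\item[(F1)] The reproducing kernels $K_w$ of $H^2$ are holomorphic and zero-free near $\overline\Omega$. The Poisson integral of $\vp$ is $u(z)=(T_\vp K_z)(z)/K_z(z)$, and $u(r\,\cdot)\to\vp$ in $L^2(S)$ as $r\uparrow1$. Hence $\|T_\vp\|=\|\vp\|_\infty$.
\item[(F2)] A polynomial in finitely many $H^2$ functions which vanishes on a non-null subset of $S$ vanishes identically in $\Omega$. This follows from the one variable theorem on the discs $\mathbb D\zeta$, $\zeta\in S$.
\item[(F3)] Automorphisms and Cayley transforms induce unitary weighted composition operators between the boundary $L^2$ spaces, and these preserve the Hardy spaces. So they preserve Toeplitz operators and Poisson integrals.
\end{enumerate}

Call a nonzero symbol $\vp$ \emph{admissible} if $T_\vp$ is a partial isometry. We write $\vp$ also for multiplication by $\vp$ on $L^2$. The argument for the first lemma comes from \cite{DPS}.

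\begin{lemma}\label{basic}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\vp$ is admissible;
\item[(b)] $|\vp|=1$ a.e. and $\bar\vp\ran T_\vp\subseteq H^2$;
\item[(c)] $|\vp|=1$ a.e. and $P$ commutes with $\vp P\bar\vp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Then $\|\vp\|_\infty=1$, and every $f\in\ran T_\vp$ satisfies
\[
\|f\|=\|P(\bar\vp f)\|\le\|\bar\vp f\|\le\|f\|.
\]
Together with (F2), this gives (b). For unimodular $\vp$, condition (b) says that the projection $\bar\vp P\vp$ leaves $H^2$ invariant, which is equivalent to (c). Under (c), the operator $T_\vp T_\vp^*=P\vp P\bar\vp|_{H^2}$ is a projection.
\end{proof}

Consequently admissibility is preserved by conjugation, automorphisms, tensor products and a.e. limits. By (b), if a tensor product of unimodular functions is admissible, then so is each factor. Also by (b), an admissible symbol is a quotient $f_1/f_2$ of $H^2$ functions. We write $\Phi=f_1/f_2$ for the resulting meromorphic function in $\Omega$. By (F2), it does not depend on the choice of $f_1,f_2$. If $\Phi$ is bounded then $\vp$ is inner, and if $1/\Phi$ is bounded then $\vp$ is co-inner.

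\begin{lemma}\label{real}
Let $\vp$ be a unimodular quotient of $H^2$ functions, with Poisson integral $u$. Then $\vp$ is admissible if and only if $u/\Phi$ is real. In that case $0\le u/\Phi\le1$ and $0\le u\bar\Phi\le1$.
\end{lemma}

\begin{proof}
Put $T=T_\vp$. If $\vp$ is admissible, then $Tf=\vp\,T^*Tf$ by Lemma \ref{basic}. Hence
\[
u(z)/\Phi(z)=\|TK_z\|^2/\|K_z\|^2\in[0,1].
\]
The same applied to $\bar\vp$ gives the other bound. Conversely, polarizing the identity $\bar\Phi u=\Phi\bar u$ yields
\[
\overline{\Phi(w)}\,(TK_w)(z)=\Phi(z)\,(T^*K_w)(z).
\]
So $\bar\vp\,TK_w\in H^2$ for a dense set of $w$, and Lemma \ref{basic}(b) holds.
\end{proof}

We next recall the unbounded realization of $\Omega$; see \cite{KW} and \cite[Chapter V]{Sa}. There are a Euclidean Jordan algebra $V$, with unit $e$ and open cone $C$, and a unital Jordan representation $R$ of $V$ by self-adjoint operators on a finite-dimensional Hilbert space $W$, such that a Cayley transform maps $\Omega$ onto
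\[
D=\{(z,\omega)\in V_\C\times W:\im z-F(\omega,\omega)\in C\}.
\]
Here $F$ is defined by $\la F(\omega,\omega'),x\ra=\la R(x)\omega,\omega'\ra_W$, and the trace form is extended bilinearly to $V_\C$. The irreducible factors correspond to the simple ideals of $V$, and tube type means $W=0$. The Shilov boundary becomes the group $N=V\times W$, with Lebesgue measure and product
\[
(x,\omega)(x',\omega')=(x+x'+2\im F(\omega,\omega'),\ \omega+\omega').
\]
Left translations are automorphisms of $D$. Translations by the central subgroup $V$ are written additively.

Let $X_\omega$ be the left invariant vector field given by $\omega\in W$. The bracket $[X_\omega,X_{i\omega}]$ is a nonzero multiple of the derivative in the direction $F(\omega,\omega)$. A function is \emph{CR} if it is annihilated, as a distribution, by every $\bar Z_\omega=X_\omega+iX_{i\omega}$. The \emph{spectrum} $\spec f$ is the smallest closed subset of $V$ supporting the Fourier transform of $f(\cdot,\omega)$ for a.e. $\omega$.

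The Paley--Wiener theorem \cite{OV} says that $H^2$ consists of the CR functions in $L^2(N)$ with spectrum in $\overline C$. Equivalently, the Fourier transform in $x$ turns $P$ into a field of projections $P_\xi$ on $L^2(W)$. One has $P_\xi=0$ for $\xi\notin C$. For $\xi\in C$, the range of $P_\xi$ consists of the square integrable functions $e^{-\la R(\xi)\omega,\omega\ra_W}f(\omega)$ with $f$ entire. A linear change of variables shows that $P_\xi$ is strongly continuous off $\partial C$. The multiplier algebra $H^\infty$ consists of the bounded CR functions with spectrum in $\overline C$.

For Jordan algebras we refer to \cite{FK}. We write $U(x)$ for the quadratic representation and $U(x,y)$ for its polarization, so that $U(x,x)=U(x)$. If $\X$ is the set of primitive idempotents, then
\begin{equation}\label{cone}
\overline C=\{\xi:\la\xi,c\ra\ge0\text{ for all }c\in\X\}.
\end{equation}
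For simple $V$, the set $\X$ is a connected real analytic manifold which spans $V$. So each of its non-null subsets spans $V$.

For an idempotent $c$, put $V_c=U(c)V$ and $W_c=R(c)W$. These data define a domain $D_c$ whose Shilov boundary is the subgroup $N_c=V_c\times W_c$. We need only the following cases.
\begin{itemize}
\item If $c\in\X$, then $D_c$ is a ball, possibly a disc.
\item If $c$ is a sum of two primitive idempotents from different ideals, then $D_c$ is a product of two balls.
\item If $V$ is simple, $W=0$ and $c$ has rank two, then $D_c$ is a Lie ball of dimension at least three.
\item If $c$ is the unit of a simple ideal, then $D_c$ is a factor of $D$.
\end{itemize}
The next lemma is a measurable counterpart of Upmeier's boundary symbol maps \cite{Up}.

\begin{lemma}\label{slice}
If $\vp$ is admissible, then for a.e. $\bn\in N$ the function $\bm\mapsto\vp(\bn\bm)$ is admissible on $N_c$.
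\end{lemma}

\begin{proof}
Put $a_t=c+t(e-c)$ and $\delta_t(x,\omega)=(U(a_t)x,R(a_t)\omega)$. For $t>0$ this is an automorphism of $D$, and $\delta_0$ is the projection onto $N_c$. By continuity of right translations,
\[
\vp(\bn\,\delta_t\bm)\to\vp(\bn\,\delta_0\bm)\quad\text{in }L^1_{\rm loc}(N\times N)\text{ as }t\to0.
\]
Passing to an a.e. convergent sequence, we see that $\phi\circ\delta_0$ is admissible on $N$ for a.e. $\bn$, where $\phi=\vp(\bn\,\cdot)|_{N_c}$.

Write $L^2(N)=L^2(N_c)\otimes L^2(V_c^\perp\times W_c^\perp)$. In the second factor choose unit vectors $g_k$, each the product of $e^{-|\omega|^2}$ with a function on $V_c^\perp$ whose Fourier transform is supported within $1/k$ of $e-c$. Let $P^c$ be the Szeg\H o projection of $D_c$. For a.e. $\xi\in V_c$, the point $\xi+e-c$ is not in $\partial C$, and
\[
P_{\xi+e-c}(v\otimes e^{-|\omega|^2})=(P^c_\xi v)\otimes e^{-|\omega|^2}\qquad(v\in L^2(W_c)).
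\]
Strong continuity and dominated convergence give
\[
\|P(f\otimes g_k)-(P^cf)\otimes g_k\|\to0\qquad(f\in L^2(N_c)).
\]
Multiplication by $\phi\circ\delta_0$ is $\phi\otimes I$. Applying the identity of Lemma \ref{basic}(c) to $f\otimes g_k$ and letting $k\to\infty$, we obtain $[P^c,\phi P^c\bar\phi]f=0$.
\end{proof}

Let $\vp$ be admissible and $c\in\X$. For a.e. $\bn$, the function $\vp_{\bn,c}(t)=\vp(\bn+tc)$ is a quotient of $H^2$ functions of the upper half-plane. So it extends meromorphically to that half-plane.

\begin{lemma}\label{unique}
Suppose $\vp_{\bn,c}$ satisfies a fixed polynomial equation $p(y,y',\ldots,y^{(l)})=0$ for a non-null set of $\bn$. Then $p(\Phi,\partial_c\Phi,\ldots,\partial_c^l\Phi)=0$ in $D$. In particular, if $\vp_{\bn,c}$ is constant for a non-null set of $\bn$, then $\partial_c\Phi=0$, and $\vp_{\bn,c}$ is constant for a.e. $\bn$.
\end{lemma}

\begin{proof}
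Let $f\in H^2$. Then $(\partial_c^jf)(\cdot+ic)\in H^2$, because $\la\xi,c\ra^je^{-\la\xi,c\ra}$ is bounded on $C$. The boundary value of this function at $\bn$ is $f_{\bn,c}^{(j)}(i)$. Write $\vp=f_1/f_2$, clear denominators in the equation, and evaluate at $t=i$. We obtain a homogeneous polynomial in $H^2$ functions which vanishes on a non-null set. By (F2) it vanishes identically. So the equation holds on $D+ic$, and hence on $D$.
\end{proof}

Let $E_c^+$ and $E_c^-$ be the sets of $\bn$ for which $\vp_{\bn,c}$ belongs to $H^\infty$ of the upper and of the lower half-plane, respectively. Their intersection is the set where $\vp_{\bn,c}$ is constant, and
\begin{equation}\label{half}
E_c^\pm\text{ is conull}\iff\pm\la\xi,c\ra\ge0\text{ for all }\xi\in\spec\vp.
\end{equation}

A symbol on a product is \emph{analytic} in one variable if almost all its slices in that variable lie in $H^\infty$. It is \emph{co-analytic} in that variable if its conjugate is analytic. The last lemma adapts the factorization step of \cite{DPS}.

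\begin{lemma}\label{split}
Let $\vp$ be admissible on $\Omega'\times\Omega''$, analytic in the first variable and co-analytic in the second. Then $\vp=\theta_+\otimes\bar\theta_-$ with $\theta_\pm$ inner.
\end{lemma}

\begin{proof}
For $w\in\Omega''$, let $a_w\in H^\infty(\Omega')$ be the Poisson integral of $\vp$ in the second variable, evaluated at $w$. Then $T_\vp(1\otimes K_w)=a_w\otimes K_w$. By Lemma \ref{basic}, $\bar\vp a_w$ is analytic in the first variable. Taking Poisson integrals in the second variable gives $\bar a_{w'}a_w\in H^\infty(\Omega')$ for all $w,w'$. Exchanging $w$ and $w'$ shows that these functions are constant. So all the $a_w$ are multiples of a single inner function $\theta_+$, and $\vp\bar\theta_+$ depends only on the second variable.
\end{proof}

\section{Balls and domains of non-tube type}\label{ball}

For $d=1$ the next proof is essentially that of \cite[Lemma 3.2]{DPS}, which uses a single commutator. For $d\ge2$ we iterate the commutators to produce smooth functions in the range of $T_\vp$.

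\begin{proposition}\label{ballprop}
Let $\vp$ be admissible on $\B_d\times\Omega'$, where $\B_d$ is the unit ball of $\C^d$ and $\Omega'$ may be a point. Then $\vp$ is analytic or co-analytic in the first variable.
\end{proposition}

\begin{proof}
Let $M_1,\ldots,M_d$ be the coordinate multipliers of the ball, and put $\ad_iA=AM_i-M_iA$. Suppose $\vp$ is not analytic in the first variable. We claim that there are multi-indices $\alpha$ of every positive length with $\ad^\alpha T_\vp\ne0$.

There are polynomials $p,q$ on $\Omega'$ such that $\psi(\zeta)=\la\vp(\zeta,\cdot)p,q\ra$ is not in $H^\infty(\B_d)$. The operator $T_\psi$ is a partial matrix coefficient of $T_\vp$, so it suffices to prove the claim for $T_\psi$. The commutant of $M_1,\ldots,M_d$ on $H^2(\B_d)$ consists of the multiplications by $H^\infty$ functions. Hence some $\ad_iT_\psi$ is nonzero. Suppose $|\alpha|\ge1$ and $\ad^\alpha T_\psi$ commutes with every $M_i$. Then it is a multiplication operator. It is also quasinilpotent, by the Kleinecke--Shirokov theorem \cite{Kl} that a commutator $[A,B]$ commuting with $B$ is quasinilpotent. So it is zero. The claim follows by induction.

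Take $g=(\ad^\alpha T_\vp)f\ne0$. By Lemma \ref{basic}, $\bar\vp g\in H^2$. If $P'$ is the Szeg\H o projection of $\Omega'$, then
\[
g(z,\zeta')=\int_{\partial\B_d}\frac{(\zeta-z)^\alpha}{(1-z\cdot\bar\zeta)^d}\,\big((I\otimes P')(\vp f)\big)(\zeta,\zeta')\,d\sigma(\zeta).
\]
If $d=1$, choose $\alpha=1$. Then $g$ does not depend on $z$ and is nonzero a.e., so $\vp$ is co-analytic in $z$.

If $d\ge2$, choose $|\alpha|=2d+3$. Since $|\zeta-z|^2\le2|1-z\cdot\bar\zeta|$, the kernel and its first derivatives in $z$ are continuous on $\overline{\B}_d\times\partial\B_d$. So for a.e. $\zeta'$, the function $g(\cdot,\zeta')$ is a nonzero holomorphic function in $C^1(\overline{\B}_d)$. Suppose $\vp$ is not co-analytic in $z$. Then the same construction gives a second such function $\tilde g$, with $\vp\tilde g\in H^2$.

Fix a typical $\zeta'$. On the nonempty open subset of the sphere where $g\tilde g\ne0$, both $\vp=(\vp\tilde g)/\tilde g$ and $\bar\vp=(\bar\vp g)/g$ satisfy the tangential Cauchy--Riemann equations. There $\vp$ is annihilated by the complex tangential vector fields, by their conjugates, and by the brackets of these. So it is locally constant. Thus $\vp\tilde g-\lambda\tilde g$ vanishes on an open set for some constant $\lambda$, and $\vp(\cdot,\zeta')=\lambda$ by (F2). This makes $\vp$ analytic in $z$, a contradiction.
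\end{proof}

By Lemma \ref{slice}, an admissible symbol on any $\Omega$ is therefore inner or co-inner on a.e. coset $\bn N_c$, for each $c\in\X$. In particular, $E_c^+\cup E_c^-$ is conull.

\begin{corollary}\label{speccor}
An admissible symbol $\vp$ is inner if and only if $\spec\vp\subseteq\overline C$.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Let $c\in\X$. By \eqref{half}, on a.e. coset of $N_c$ where $\vp$ is co-inner, it is invariant under $\R c$. There $\bar\vp$ extends to a bounded holomorphic function on $D_c$ which does not depend on $z$. This function is constant by Liouville's theorem. So $\vp$ is inner on a.e. coset, and $\bar Z_\omega\vp=0$ for $\omega\in W_c$. The spaces $W_c$ span $W$, so $\vp$ is CR.
\end{proof}

\begin{proposition}\label{nontube}
If $V$ is simple and $W\ne0$, then every admissible symbol is inner or co-inner.
\end{proposition}

\begin{proof}
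Write $\vp[\eta]$ for the result of applying the Fourier multiplier $\eta(\xi)$ to $\vp$ in the variable $x$. By a \emph{$c$-multiplier} we mean $\eta(\xi)=\eta_0(\la\xi,c\ra)$ with $\eta_0\in C_c^\infty(0,\infty)$. It acts by convolution with an integrable function on $\R c$. For such $\eta$, the function $\vp[\eta]$ vanishes on the cosets of $N_c$ where $\vp$ is co-inner, and lies in $H^\infty$ on those where $\vp$ is inner. Hence $\bar Z_\omega\vp[\eta]=0$ for $\omega\in W_c$.

Let $\xi_0\notin-\overline C$. Choose a basis $\{c_i\}\subseteq\X$ of $V$ with $\la\xi_0,c_i\ra>0$ for all $i$. Since $R(e)=I$, the spaces $W_{c_i}$ span $W$. If $\eta\in C_c^\infty(V)$ is supported near $\xi_0$, then for each $i$ there is a $c_i$-multiplier equal to $1$ on the support of $\eta$. So $\vp[\eta]$ is CR. By a partition of unity,
\begin{equation}\label{cr}
\vp[\eta]\text{ is CR for every }\eta\in C_c^\infty(V\setminus-\overline C).
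\end{equation}

Suppose in addition that $\xi_0\notin\overline C$, and let $\eta$ be supported near $\xi_0$. By \eqref{cr} for $\bar\vp$, the conjugate of $\vp[\eta]$ is also CR. So $\vp[\eta]$ is annihilated by all $X_\omega$ and their brackets. Choose $i$ and $0\ne\omega\in W_{c_i}$. Then $F(\omega,\omega)=|\omega|^2c_i$, whence $\partial_{c_i}\vp[\eta]=0$. As $\la\xi,c_i\ra\ne0$ on the support of $\eta$, we get $\vp[\eta]=0$. This proves that $\spec\vp\subseteq\overline C\cup-\overline C$.

Now assume that $\vp$ is not co-inner. By Corollary \ref{speccor}, $\spec\vp$ contains a point $\xi_1\in\overline C\setminus\{0\}$. We have $\la\xi_1,c\ra>0$ for a dense set of $c\in\X$. For such $c$, take a $c$-multiplier $\eta$ equal to $1$ near $\xi_1$. Then $\vp[\eta]$ is nonzero and has spectrum in $\overline C$. It is CR, being a weak$^*$ limit of functions as in \eqref{cr}. So it is a nonzero element of $H^\infty$, and it is nonzero a.e. by (F2). Hence $\vp$ is inner on a.e. coset of $N_c$. By \eqref{half} and \eqref{cone}, $\spec\vp\subseteq\overline C$, and $\vp$ is inner.
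\end{proof}

\section{The Lie ball}\label{lie}

In this section $W=0$ and $V$ is simple of rank two. So $n=\dim V\ge3$, and $\Delta$ is a Lorentz form. Give $\E=\C\oplus V_\C\oplus\C$ the symmetric bilinear form $(\cdot,\cdot)$ whose quadratic form is $(s,x,t)\mapsto\Delta(x)-st$. Its real signature is $(2,n)$. Identify $z\in V_\C$ with the line through the null vector $\hat z=(1,z,\Delta(z))$. Then $(\hat z,\hat w)=-\frac12\Delta(z-w)$. The null lines $\C z$ with $(z,\bar z)>0$ form the union of $D$ and $-D$. Every element of $O(2,n)$ is an automorphism of $D$, possibly after composition with $z\mapsto-z$.

We identify $\ell\in\E$ with the polynomial $z\mapsto(\ell,\hat z)$. Since $n\ge3$, this polynomial is constant or irreducible. For the same reason, any open piece of a hyperplane section of the null cone spans the hyperplane.

\begin{proposition}\label{lieprop}
Let $\vp$ be admissible, and neither inner nor co-inner. Up to a unimodular constant, $\vp$ has one of the following forms:
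\begin{itemize}
\item \emph{type $k$:} $(\ell/\bar\ell)^k$, where $k$ is a positive integer and $\ell$ is null;
\item \emph{type $\infty$:} $\exp(i\ell_1/\ell_0)$, where $\ell_0,\ell_1$ are real and $(\ell_0,\ell_0)=(\ell_0,\ell_1)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Near a generic point $z_0\in D$ write $\Phi=e^h$, with $dh\ne0$. Put $g(w)=\overline{h(\bar w)}$ near $\bar z_0$. We work with $(z,w)$ near $(z_0,\bar z_0)$. The set $w=\bar z$ is a set of uniqueness. So, by moving $z_0$, we may assume that any finitely many holomorphic functions which are not identically zero vanish nowhere.

\smallskip
\noindent\emph{Step 1: the differential equations.}
The Poisson integral of $\vp$ is the restriction to $w=\bar z$ of the holomorphic function
\[
u(z,w)=\text{const}\int_V\Big(\frac{(z,w)}{(z,\hat x)(\hat x,w)}\Big)^{n/2}\vp(x)\,dx.
\]
Here and below $z$ and $w$ stand for null vectors representing the two points. Define $v$ in the same way from $\bar\vp$. By Lemma \ref{real},
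\[
u=e^{h(z)}\rho,\qquad v=e^{g(w)}\rho,
\]
where $\rho$ is holomorphic and is real for $w=\bar z$.

Normalize $(z,w)=1$, put $Y=\{z,w\}^\perp$, and use the charts
\[
z(s)=z+s-\tfrac12(s,s)w,\qquad w(t)=w+t-\tfrac12(t,t)z\qquad(s,t\in Y).
\]
We identify tensors, bilinear forms and operators on $Y$ by means of $(\cdot,\cdot)$. At $s=t=0$, define
\begin{gather*}
a=\nabla_sh,\quad b=\nabla_tg,\quad\alpha=\nabla_s\rho,\quad\beta=\nabla_t\rho,\\
H=\nabla_s^2h,\quad G=\nabla_t^2g,\quad M(\xi,\eta)=\partial_{s,\xi}\partial_{t,\eta}\rho.
\end{gather*}

We record how these data vary. If $z$ is replaced by $z(s)$ with $w$ fixed, we identify all the spaces $Y$ with $w^\perp/\C w$. The first chart is then merely translated, and $b$ is constant. The $s$-derivatives of $a$ and $\beta$ are $H$ and $M$. The symmetric statements hold if $w$ is replaced by $w(t)$ with $z$ fixed. In that case the first chart changes by $s\mapsto s+(s,t)s-\frac12(s,s)t+O(|s|^3)$. So $a$ is constant, and $H$ becomes
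\begin{equation}\label{Ht}
H_t=H+a\otimes t+t\otimes a-(a,t)I.
\end{equation}

Write $\hat x=x_1w+x_2z+x'$ with $x'\in Y$, so that $(x',x')=-2x_1x_2$. The mixed $(s,t)$-derivative of the kernel of $u$ is the kernel times
\[
\frac n2\,I+\frac{n^2}4\,\frac{x'\otimes x'}{x_1x_2},
\]
which is symmetric and trace-free. These are the Hua equations \cite{JK} of the Lie ball. Applied to $u$ and $v$, they say that
\begin{equation}\label{hua}
M+a\otimes\beta\ \text{ and }\ M+\alpha\otimes b\ \text{ are symmetric and trace-free.}
\end{equation}
Subtraction gives
\begin{equation}\label{first}
a\wedge\beta=\alpha\wedge b,\qquad(a,\beta)=(\alpha,b).
\end{equation}
For $w=\bar z$, the real form of $Y$ is negative definite and $b=\bar a$. So $(a,b)\ne0$.

\smallskip
\noindent\emph{Step 2: removing degenerate cases.}
Suppose one of $\alpha\wedge a$ and $\beta\wedge b$ vanishes identically. By conjugation, both do. Then $\rho=r(h,g)$ for a holomorphic function $r$. The trace conditions in \eqref{hua} give $r_{hg}+r_g=r_{hg}+r_h=0$. So $r=c_1+c_2e^{-h-g}$, with constants that are not both zero. By analytic continuation,
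\[
u/\Phi=c_1+c_2|\Phi|^{-2},\qquad u\bar\Phi=c_1|\Phi|^2+c_2
\]
throughout $D$. Lemma \ref{real} shows that $\Phi$ or $1/\Phi$ is bounded, contrary to the hypothesis.

Suppose next that $a\wedge b\equiv0$. Then for each $z$, the level sets of $g$ are pieces of affine hyperplanes in the chart $t$. That is, they are pieces of hyperplane sections through $z$. A fixed hyperplane cannot contain all the points $z$, so this is impossible too.

We may therefore assume that $\alpha\wedge a$, $\beta\wedge b$ and $a\wedge b$ vanish nowhere. Put $\Pi=\spn\{a,b\}$. By \eqref{first}, there are functions $p,q,\mu$ with
\begin{equation}\label{pq}
\beta=pa+\mu b,\qquad\alpha=\mu a+qb,\qquad p(a,a)=q(b,b),\qquad pq\ne0.
\end{equation}

\smallskip
\noindent\emph{Step 3: the Hessians.}
Let $\eta\in\Pi^\perp$ and $\xi\in Y$. Differentiate $\beta$ in $s$ and $\alpha$ in $t$, both in the direction $\xi$, and pair with $\eta$. We get
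\[
M(\xi,\eta)=p(H\xi,\eta),\qquad M(\eta,\xi)=q(G\xi,\eta).
\]
The left sides are equal by \eqref{hua}. Hence
\begin{equation}\label{HG}
pH\eta=qG\eta\qquad(\eta\in\Pi^\perp).
\end{equation}
Differentiating $\beta$ in $s$ in the direction $\eta$ gives
\[
M(\eta,\xi)=p(H\eta,\xi)+(\partial_{s,\eta}p)(a,\xi)+(\partial_{s,\eta}\mu)(b,\xi).
\]
Comparison with the formula for $M(\xi,\eta)$ shows that $\partial_{s,\eta}p=0$. For fixed $w$, the formula for $\alpha$ says that $\rho$ is a function of $h$ and $(b,s)$, with $q$ as a partial derivative. So $\partial_{s,\eta}q=0$ as well.

Now differentiation of $p(a,a)=q(b,b)$ gives $(H\eta,a)=0$. Symmetrically $(G\eta,b)=0$, and then $(H\eta,b)=0$ by \eqref{HG}. Thus $H\Pi\subseteq\Pi$. For fixed $z$ and all small $t$ this reads
\begin{equation}\label{inv}
H_t\Pi_t\subseteq\Pi_t,\qquad\Pi_t=\spn\{a,b(t)\},\qquad b(t)=\nabla_tg(w(t)).
\end{equation}

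\smallskip
\noindent\emph{Step 4: the gradient is not null.}
Suppose $(a,a)\equiv0$. Then $(b,b)\equiv0$ and $H_ta=0$. Fix $z$. The vector $H_tb(t)$ lies in $\Pi_t$ and is orthogonal to $a$, so it lies in $\C a$. Differentiate it in $t$ in a direction $\eta\in\Pi_t^\perp$. By \eqref{Ht} and \eqref{HG},
\[
(a,b)\eta+\frac pq\,H_t^2\eta\in\C a.
\]
So $H_t^2$ induces a scalar on $a^\perp/\C a\cong\Pi_t^\perp$. On this quotient $H_t=H-(a,t)I$. Since $(a,t)$ varies, $H$ itself induces a scalar $\kappa$.

The symmetric form $H-\kappa I$ thus vanishes on $a^\perp$. So it equals $-a\otimes t_0-t_0\otimes a$ for some $t_0\in Y$, and $Ha=0$ gives $\kappa=(a,t_0)$. With $\tau=t-t_0$ we obtain
\[
H_t=a\otimes\tau+\tau\otimes a-(a,\tau)I.
\]
Since $H_tb\in\Pi_t$ and $(a,b)\ne0$, we have $\tau\in\Pi_t$. For generic $t$, the null vector $b(t)$ is therefore proportional to $2(a,\tau)\tau-(\tau,\tau)a$. So $g$ is locally a function of $(\tau,\tau)/(a,\tau)$, that is, of $\ell_0/\ell_1$, where
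\[
\ell_0=w(t_0),\qquad\ell_1=a-(a,t_0)z.
\]
These two vectors span a totally isotropic plane $\Lambda$. It is determined by the level sets of $g$, so it does not depend on $z$. At $z$, the gradient of $\ell_1/\ell_0$ is $a$. As $z$ is arbitrary, the level sets of $h$ are also cut out by members of $\Lambda$. By conjugation they are cut out by members of $\bar\Lambda$. Hence $\Lambda=\bar\Lambda$.

By Witt's theorem, we may assume after an automorphism that $\Lambda$ is spanned by the polynomials $1$ and $\la c,z\ra$, with $c\in\X$. Then $\vp(x)=\phi(\la c,x\ra)$. Since $E_c^+\cup E_c^-$ is conull, $\phi$ is inner or co-inner on the half-plane. So $\vp$ is inner or co-inner, a contradiction.

\smallskip
\noindent\emph{Step 5: the level sets are spheres.}
We may now assume that $(a,a)$ and $(b,b)$ vanish nowhere. Fix $z$, and put $t_0=-Ha/(a,a)$ and $\tau=t-t_0$. Then $H_ta=(a,a)\tau$, so $\tau\in\Pi_t$ by \eqref{inv}. For an open set of $\tau$ we thus have $\Pi_t=\spn\{a,\tau\}$, and by \eqref{Ht} this plane is invariant under $H_{t_0}$. So $H_{t_0}$ induces a scalar on $Y/\C a$. By \eqref{Ht} again, there is a scalar $\kappa$ with
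\[
(H\xi,\xi')=\kappa(\xi,\xi')\qquad(\xi,\xi'\in a^\perp).
\]
As $(H\eta,a)=0$ for $\eta\in\Pi^\perp$, we also have $H\eta=\kappa\eta$ on $\Pi^\perp$. In the same way $G\eta=\tilde\kappa\eta$ on $\Pi^\perp$, for the corresponding scalar $\tilde\kappa$. Since $\Pi^\perp\ne0$, equations \eqref{pq} and \eqref{HG} give
\begin{equation}\label{kappa}
\kappa/(a,a)=\tilde\kappa/(b,b).
\end{equation}

Now fix $w$, and put $\nu=a/\sqrt{(a,a)}$ and $\kappa_0=\kappa/\sqrt{(a,a)}$, as functions of $s$. Along a level set of $h$ we have $d\nu=\kappa_0\,ds$. So $d\kappa_0\wedge ds=0$ there, and $\kappa_0$ is constant on the level set because $n-1\ge2$. It follows that
\[
\delta=\nu-(\nu,s)w-\kappa_0z(s)
\]
is constant on level sets. Thus $\delta=\delta(h)$ is a holomorphic curve in $\E$, with $(\delta,\delta)=1$ and $(\delta(h),z(s))=0$. Up to sign it is determined by the level sets, so it does not depend on $w$. At $s=0$, the definition of $\delta$ and the derivative of the last equation give
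\[
(\delta,w)=-\kappa/\sqrt{(a,a)},\qquad(\delta',z)=-1/\sqrt{(a,a)}.
\]
The corresponding curve for $g$ is $\gamma(g)=\overline{\delta(\bar g)}$. So \eqref{kappa} becomes
\[
(\delta',z)(\delta,w)=(\gamma,z)(\gamma',w).
\]
For fixed values of $h$ and $g$, this identity extends by linearity to all $z\in\delta^\perp$ and $w\in\gamma^\perp$. For generic values, $\gamma\wedge\delta\ne0$ and the four linear forms are nonzero. Hence, for some $\lambda\ne0$,
\[
\gamma\equiv\lambda\delta'\pmod\delta,\qquad\delta\equiv\lambda\gamma'\pmod\gamma.
\]
Computing $\gamma\wedge\delta$ in two ways gives $\delta\wedge\delta'=-\gamma\wedge\gamma'$. The variables $h$ and $g$ are independent, so this nonzero bivector is constant. By the definition of $\gamma$, it is purely imaginary.

\smallskip
\noindent\emph{Step 6: integration.}
Write $\delta\wedge\delta'=i\,\ell_0\wedge\ell_1$ with $\ell_0,\ell_1$ real and orthogonal. Put $\epsilon_j=(\ell_j,\ell_j)$; these are not both zero, since $(\delta,\delta)=1$. The vector $\delta(h(z))$ is the normalization of $\ell_1(z)\ell_0-\ell_0(z)\ell_1$. Substituting it in $\delta\wedge d\delta=i\,\ell_0\wedge\ell_1\,dh$, we find
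\[
i\,\frac{d\Phi}\Phi=\frac{\ell_0\,d\ell_1-\ell_1\,d\ell_0}{\epsilon_1\ell_0^2+\epsilon_0\ell_1^2}.
\]
This holds locally, and hence throughout $D$.

If $\epsilon_0\epsilon_1=0$, integration shows that $\vp$ is of type $\infty$.

If $\epsilon_0\epsilon_1<0$, then $\Phi$ is a multiple of $(\ell_+/\ell_-)^{ik}$, where $k\ne0$ is real and $\ell_\pm$ are real, null and not orthogonal. After an automorphism, $\Phi$ is a multiple of $\Delta(z/i)^{ik}$. The boundary moduli of this function on $C$ and on $-C$ differ. So this case does not occur.

If $\epsilon_0\epsilon_1>0$, then $d\Phi/\Phi=k\,d\log(\ell/\bar\ell)$, where $k\ne0$ is real and $\ell=|\epsilon_1|^{1/2}\ell_0+i|\epsilon_0|^{1/2}\ell_1$ is null. The polynomial $\ell\bar\ell$ has a zero in $D$. Indeed, if the $\epsilon_j$ are positive, then $\ell$ or $\bar\ell$ is itself a point of $D$. If they are negative, then $\{\ell_0,\ell_1\}^\perp$ contains a positive real plane, and so a point of $D$. As $\Phi$ is meromorphic, $k$ is an integer. Exchanging $\ell$ and $\bar\ell$ if necessary makes it positive.
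\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first complete the irreducible case. In the next two propositions, $W=0$ and $V$ is simple of rank at least two. We use the identities
\begin{gather*}
\nabla\log\Delta(z)=z^{-1},\qquad\nabla^2\log\Delta(z)=-U(z^{-1}),\\
U(x,y)x^{-1}=y,\qquad U(U(x)y)=U(x)U(y)U(x),
\end{gather*}
together with Hua's identity
\[
q_y(z):=\Delta(y)\Delta(y^{-1}+z)=\Delta(z)\Delta(z^{-1}+y).
\]
The last of these shows that $q_y(z)$ is a polynomial in $(y,z)$. We also use that $z\mapsto-z^{-1}$ is an automorphism of $D$, and that the vector fields $b'+U(z)b$, with $b,b'\in V$, generate automorphisms of $D$. See \cite[Chapters II, III and X]{FK}.

\begin{proposition}\label{examples}
Every $\chi_{k,\xi}$ is admissible. It is inner or co-inner if and only if $\xi\in\overline C\cup-\overline C$.
\end{proposition}

\begin{proof}
Put $\vp=\chi_{k,\xi}$. If $k=\infty$, then $P$ and $\vp P\bar\vp$ are both Fourier multipliers, so they commute.

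Let $k<\infty$. Admissibility passes to a.e. limits, so we may assume that $\xi$ is invertible. The function $\vp$ is rational, also in the bounded realization, so Lemma \ref{real} applies. Both $\Phi$ and $u$ are real on $iC$. For $u$, this is because $\vp(-x)=\overline{\vp(x)}$ and the Poisson kernel at a point of $iC$ is even.

For $b\in V$, let $\gamma_b$ be the time one flow of the vector field
\[
(U(z)+U(\xi))b=U(z-i\xi,z+i\xi)b.
\]
The derivative of $\log\Phi$ along this field is
\[
k\la z+i\xi,b\ra-k\la z-i\xi,b\ra=2ik\la\xi,b\ra.
\]
So composition with $\gamma_b$ multiplies $\Phi$, $\vp$ and $u$ by the same constant. Hence $u/\Phi$ is real at the points $\gamma_b(iy)$, $y\in C$. At $iy$ the field equals $(U(\xi)-U(y))b$, and $U(\xi)-U(y)$ is invertible for small $y$. So these points fill an open set. By real analyticity $u/\Phi$ is real everywhere, and $\vp$ is admissible.

If $\xi\in\overline C$, then $|\Phi|\le1$. This is clear for $k=\infty$. For $k<\infty$ and $\xi=e$, the function $\Phi$ is a power of the determinant of the Cayley transform. The case $\xi\in C$ follows by a linear automorphism, and the case $\xi\in\overline C$ by a limit. Replacing $\xi$ by $-\xi$ conjugates $\vp$. Finally, let $\xi=\sum\xi_jc_j$ be a spectral decomposition. At $i\sum t_jc_j$, with $t_j>0$, the function $\Phi$ equals
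\[
\prod_j\Big(\frac{t_j-\xi_j}{t_j+\xi_j}\Big)^k\qquad\text{or}\qquad e^{-\sum t_j\xi_j}.
\]
If the $\xi_j$ take both signs, then neither $\Phi$ nor $1/\Phi$ is bounded.
\end{proof}

\begin{proposition}\label{tube}
An admissible symbol $\vp$ which is neither inner nor co-inner is an indefinite symbol.
\end{proposition}

\begin{proof}
Two distinct elements $c,c'\in\X$ lie in $V_d$, where the idempotent $d$ is the support of $c+c'$ and has rank two. By Lemma \ref{slice}, $\vp$ is admissible on a.e. slice $x+V_d$. Say that the pair $(c,c')$ \emph{has type} $k$, where $1\le k\le\infty$, if $\vp$ is of type $k$ in the sense of Proposition \ref{lieprop} on a non-null set of these slices.

We claim that, for some $k$, the tensors $c\otimes c'$ coming from pairs of type $k$ span $V\otimes V$. If not, then the pairs of each type lie in the zero set of a nonzero bilinear form. So a.e. pair has no type. For a.e. $c$ we also have $\partial_c\Phi\not\equiv0$, and then $E_c^+$ and $E_c^-$ are complementary up to null sets, by Lemma \ref{unique}. For a pair with no type, $\vp$ is inner or co-inner on a.e. slice. Hence $E_c^+=E_{c'}^+$, up to null sets, for a.e. pair. By Fubini's theorem there is a single set $E$ with $E_c^+=E$ for a.e. $c$. This set is invariant under $\R c$ for a.e. $c$, so it is null or conull. By \eqref{half}, \eqref{cone} and Corollary \ref{speccor}, $\vp$ is co-inner or inner. This contradiction proves the claim.

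Fix such a $k$. Let $\psi$ be a local branch of $\Phi^{1/k}$ if $k<\infty$, and of $\log\Phi$ if $k=\infty$. Let $(c,c')$ have type $k$. The polynomials $\ell$ of Section \ref{lie} are affine on lines parallel to $c$. So on a non-null set of such lines, the $k$th root, or the logarithm, of $\vp_{x,c}$ is fractional linear or constant. This property is expressed by the equation $2y'y'''=3(y'')^2$, which is equivalent to a polynomial differential equation for $\vp_{x,c}$. By Lemma \ref{unique}, $\psi$ is fractional linear or constant on all complex lines parallel to $c$.

These directions $c$ span $V$. By Hurwitz's theorem, a holomorphic function which is rational in each variable separately is rational \cite[Chapter IX]{BoM}. So $\psi=p/q$ with coprime polynomials $p$ and $q$, and on $V$ we have $\vp=\psi^k$ or $\vp=e^\psi$.

Again let $(c,c')$ have type $k$. The restrictions of $p$ and $q$ to $x+V_d$ are coprime for all $x$ outside a proper algebraic set. So on a non-null set of slices, $q$ restricts to a multiple of the null polynomial $\bar\ell$ or $\ell_0$. Every null polynomial $\ell$ on $V_d$ is a limit of multiples of translates of the determinant of $V_d$. It therefore satisfies $\nabla^2\log\ell=-U(\nabla\log\ell)$. The gradient along a slice is $U(d)\nabla$, and
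\[
\la U(U(d)y)c,c'\ra=\la U(y)c,c'\ra\qquad(y\in V_\C).
\]
Hence $\partial_c\partial_{c'}\log q=-\la U(\nabla\log q)c,c'\ra$ on a non-null subset of $V$. Both sides are rational, so they agree identically. By the claim,
\begin{equation}\label{ricc}
\nabla^2\log q=-U(\nabla\log q).
\end{equation}

After a real translation and a normalization, $q(0)=1$. Put $y=\nabla q(0)$. Along rays, \eqref{ricc} is an ordinary differential equation for $\nabla\log q$. The polynomial $q_y$ solves it with the same initial data. Thus $q=q_y$, and
\begin{equation}\label{qy}
q(-z^{-1})=\Delta(z-y)/\Delta(z).
\end{equation}

Suppose $k<\infty$. Then $|p|=|q|$ on $V$, so $p$ is a unimodular multiple of $\bar q$ by coprimality. By \eqref{qy},
\[
\vp(-x^{-1})=\lambda\Big(\frac{\Delta(x-\bar y)}{\Delta(x-y)}\Big)^k,\qquad|\lambda|=1.
\]
This is a translate of $\lambda\chi_{k,\xi}$ with $\xi=-\im y$.

Suppose $k=\infty$. Then $\psi$ is purely imaginary on $V$. So $y\in V$, and $\nabla\psi(0)=i\xi$ with $\xi\in V$. On a slice of type $\infty$, the function $\psi$ equals $i\ell_1/\ell_0$ plus a constant, and $\ell_1$ is tangent to the null cone at $\ell_0$. Differentiate the equation for null polynomials along a curve with this tangent, and then argue as for \eqref{ricc}. This gives
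\[
\nabla^2\psi=-2U(\nabla\log q,\nabla\psi).
\]
The function $\partial_t|_{t=0}\log q_{y+it\xi}$ solves this linear equation and has gradient $i\xi$ at $0$. So it equals $\psi-\psi(0)$, and
\[
\psi(-z^{-1})=\psi(0)+i\la\xi,-(z-y)^{-1}\ra.
\]
Thus $\vp$ is a unimodular multiple of $\chi_{\infty,\xi}$ composed with an automorphism.

In both cases, $\xi$ has eigenvalues of both signs by Proposition \ref{examples}.
\end{proof}

It remains to separate the irreducible factors.

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Proposition \ref{examples}, since tensor products of admissible symbols are admissible.

Conversely, let $\vp$ be admissible. Single out an irreducible factor, and write $V=V_1\oplus V'$ and $N=N_1\times N'$. By Lemma \ref{slice} and Propositions \ref{ballprop}, \ref{nontube} and \ref{tube}, almost every slice $\vp(\cdot,\bn')$ is inner, co-inner or indefinite.

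Let $c\in V_1$ and $c'\in V'$ be primitive idempotents. By Lemma \ref{slice} and Proposition \ref{ballprop}, a.e. coset of $N_c\times N_{c'}$ lies, up to a null set, in one of $E_c^+$ and $E_c^-$. By Lemma \ref{unique}, applied on that coset, it meets the other one in a null or a conull set. So $E_c^\pm$ are invariant under right translation by $N_{c'}$. These groups generate $N'$. Hence membership of $E_c^\pm$ depends only on the $N_1$-coordinate. In the same way, membership of $E_{c'}^\pm$ does not depend on the $N_1$-coordinate.

Apply this to a countable dense set of $c$, and use \eqref{half} and Corollary \ref{speccor}. It follows that the slices $\vp(\cdot,\bn')$ are almost all inner, or almost all co-inner, or almost all indefinite.

Consider the last case, in which $N_1=V_1$. By \eqref{half}, the set $E_c^-$ is non-null for a nonempty open set of primitive idempotents $c\in V_1$. So this holds for all members of some basis $\{c_i\}$ of $V_1$. Fix $c'$. On a.e. coset of $N_{c_i}\times N_{c'}$ in $E_{c_i}^-\cap E_{c'}^+$, the symbol is co-analytic in the first variable. It is analytic in the second by Corollary \ref{speccor}. So it is a tensor product there, by Lemma \ref{split}. Thus for a.e. $\bn'\in E_{c'}^+$ and a.e. $\bm_1,\bm_2\in N_{c'}$, the function
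\[
r=\vp(\cdot,\bn'\bm_1)/\vp(\cdot,\bn'\bm_2)
\]
satisfies $\partial_{c_i}r=0$ on a non-null subset of $V_1$, for every $i$. Indefinite symbols have rational logarithmic derivatives, so $r$ is constant. Exchanging the signs gives the same conclusion for a.e. $\bn'\in E_{c'}^-$.

Therefore $\vp(x,\bn')\overline{\vp(x',\bn')}$ is invariant under right translation of $\bn'$ by each $N_{c'}$. So it does not depend on $\bn'$. This means that $\vp=\chi\otimes\vp'$, where $\chi$ is indefinite and $\vp'$ is admissible.

Split off all such factors. What remains is an admissible symbol which is analytic in the factors from some set $J_+$ and co-analytic in the other factors. Lemma \ref{split} completes the proof.
\end{proof}

\section{Applications and further refinements}\label{app}

Theorem \ref{main} and Proposition \ref{examples} show exactly how far the statements of \cite{BD} and \cite{DPS} extend without change.

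\begin{corollary}
The following are equivalent for a bounded symmetric domain $\Omega$.
\begin{enumerate}
\item Every nonzero partially isometric Toeplitz operator on $H^2(\Omega)$ is of the form $T_{\theta_-}^*T_{\theta_+}$, with $\theta_\pm$ inner functions of disjoint sets of irreducible factors.
\item The domain $\Omega$ has no irreducible factor of tube type and rank at least two.
\end{enumerate}
\end{corollary}

In contrast, the operator theoretic consequences in \cite[Section 5]{DPS} hold on every domain. As in that paper, we use the theorem of Halmos and Wallen \cite{HW}: an operator all of whose powers are partial isometries is a direct sum of a unitary, a shift, a co-shift and truncated shifts. Here a shift is an isometry with no unitary part, and a co-shift is the adjoint of a shift. A truncated shift is a nilpotent Jordan block, of any multiplicity.

\begin{theorem}
Let $T_\vp$ be a partial isometry on $H^2(\Omega)$, with $\vp$ nonconstant. Then all powers of $T_\vp$ are partial isometries. The operator is a shift if $\vp$ is inner, a co-shift if $\vp$ is co-inner, and a direct sum of truncated shifts otherwise. In particular, it is hyponormal if and only if $\vp$ is inner.
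\end{theorem}

\begin{proof}
The class of symbols in Theorem \ref{main} is closed under powers. By Lemma \ref{basic}, the projections $Q_j=\vp^jP\bar\vp^j$ therefore commute with one another. Hence
\[
(P\vp P)^m=Q_0Q_1\cdots Q_m\,\vp^m
\]
is a partial isometry, with range in $H^2\cap\vp^mH^2$.

Suppose $0\ne f\in\bigcap_m\ran T_\vp^m$. Then $f=\vp^mf_m$, with $f_m\in H^2$ and $\|f_m\|=\|f\|$. So
\[
|f(z)|\le|\Phi(z)|^m\,\|f\|\,\|K_z\|\qquad(m\ge1).
\]
It follows that $|\Phi|\ge1$, and $\vp$ is co-inner. Thus, unless $\vp$ is co-inner, the Halmos--Wallen decomposition of $T_\vp$ has no unitary and no co-shift summand. The same argument for $\bar\vp$ shows that, unless $\vp$ is inner, it has no unitary and no shift summand. This gives the three cases. The last assertion follows, since no nonzero co-shift or truncated shift is hyponormal.
\end{proof}

\end{document}
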